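# The optimal constant for rectifying interleavings is three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent spaces carry three standard homotopy-invariant interleaving distances, $d_{HC}\le d_{IHC}\le d_{HI}$. In one parameter we determine all relations among their values: a triple $(a,b,c)$ of real numbers occurs if and only if $0\le a\le b\le c\le 3a$. In particular, the published inequality $d_{HI}\le 2d_{HC}$ is false. In any number of parameters we prove $d_{HI}\le 3d_{IHC}$, and this constant is also optimal. A multiparameter persistent Whitehead theorem for homotopy interleavings follows.

## 1. Introduction

Let $\mathcal M$ be a cofibrantly generated model category, and give $\mathcal M^{\mathbb R^m}$ the projective model structure. Write $X^\varepsilon(r)=X(r+\varepsilon)$, and write $s$ for any structure map. An $(\varepsilon,\eta)$-interleaving consists of maps $f:X\to Y^\varepsilon$ and $g:Y\to X^\eta$ with $gf=s$ and $fg=s$. A $\delta$-interleaving is a $(\delta,\delta)$-interleaving. There are three homotopical versions:

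- **HI** (homotopy interleaving): objects weakly equivalent to $X$ and $Y$ are interleaved.
- **IHC** (interleaving in the homotopy category): $X$ and $Y$ are interleaved in $\mathrm{Ho}(\mathcal M^{\mathbb R^m})$.
- **HC** (homotopy commutative interleaving): $X$ and $Y$ are interleaved in $\mathrm{Ho}(\mathcal M)^{\mathbb R^m}$.

Taking infima over diagonal shifts $(\delta,\dots,\delta)$ gives distances $d_{HC}\le d_{IHC}\le d_{HI}$.

### Previous results

Blumberg and Lesnick [BL] proved that $d_{HI}$ is the largest stable homotopy-invariant distance on persistent spaces. They conjectured that $d_{HC}\ne d_{HI}$.

Lanari and Scoccola [LS] asked how the three distances compare. Using Toda brackets, they showed that an inequality $d_{HI}\le K d_{HC}$ for one-parameter spaces requires $K\ge 3/2$. Their Theorem A states that $K=2$ works for every $\mathcal M$ when $m=1$. They also showed that no constant works when $m\ge2$.

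Kuribayashi, Naito, Wakatsuki and Yamaguchi [KNWY] proved that the three distances coincide for one-parameter chain complexes over a field.

Oudot and Waas [OW] proved multiparameter reconstruction and stability theorems in terms of IHC-interleavings, and asked whether these hold for homotopy interleavings. To our knowledge, no bound on $d_{HI}$ in terms of $d_{IHC}$ was known for $m\ge2$.

### New results

**Theorem 1.** Let $X,Y\in\mathcal M^{\mathbb R^m}$.

(a) For any $m\ge1$ and $\delta\in\mathbb R^m_{\ge0}$, if $X$ and $Y$ are $\delta$-IHC-interleaved, then they are $3\delta$-homotopy interleaved.

(b) For $m=1$ and $\delta>0$, the same conclusion holds if they are only $\delta$-HC-interleaved.

**Theorem 2.** Let $a,b,c$ be nonnegative real numbers. There are one-parameter persistent spaces $X,Y$ with
$$(d_{HC},d_{IHC},d_{HI})(X,Y)=(a,b,c)$$
if and only if $a\le b\le c\le 3a$. All these triples also occur for every $m\ge2$.

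The triples $(1,1,3)$ and $(1,3,3)$ show that the constant in Theorem 1 is optimal, and that either comparison alone can account for the whole factor.

**Theorem 2 contradicts the constant 2 in [LS, Theorem A]**, which is also quoted in [BL] and [KNWY]. Section 4 gives a short counterexample. Theorem 1(b) is the corrected statement, and its proof follows the strategy of [LS]. Theorems 1(a) and 2 are the new contributions.

By [LS, Theorem B], the hypotheses of the next corollary give a $4(d+1)\delta$-IHC-interleaving. Theorem 1(a) therefore extends the persistent Whitehead theorem for homotopy interleavings to all $m$.

**Corollary 3.** Let $X,Y\in\mathbf{sSet}^{\mathbb R^m}$ be projectively cofibrant and $d$-skeletal. Suppose a morphism $X\to Y^\delta$ in the homotopy category induces $\delta$-interleavings in all homotopy groups, in the sense of [LS]. Then $X$ and $Y$ are $12(d+1)\delta$-homotopy interleaved.

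Likewise, the persistent Hausmann and Latschev theorems of [OW] hold for homotopy interleavings once the interleaving parameter is tripled.

The spaces we construct for Theorem 2 are infinite complexes. We do not determine the optimal constants for finite filtered complexes.

### Method

After discretization, the persistence direction has homological dimension one. Over a field this forces formality, as in [KNWY]. One-dimensionality also appears in our proofs, where formality fails.

- In Section 2, an auxiliary one-dimensional diagram absorbs homotopies without requiring any coherence.
- In Section 4, a two-term complex computes morphisms of persistent objects.
- In Section 5, a two-term resolution approximately inverts the functor $C$ of [KNWY], which turns a dg module with a central operator into a persistent object.

That paper also passes from spaces over a classifying space to dg modules. In Section 3 we go in the opposite direction, to turn algebraic examples into spaces.

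## 2. The upper bounds

We use two facts from [LS], both independent of its Theorem A.

**(F1)** [LS, Proposition 2.3] Homotopy interleavings compose, and their parameters $(\varepsilon,\eta)$ add.

**(F2)** [LS, Lemma 3.4] The functor $\mathrm{Ho}(\mathcal M^{\mathbb Z})\to\mathrm{Ho}(\mathcal M)^{\mathbb Z}$ is essentially surjective, full and conservative.

Throughout this section, shifts are measured in units of $\delta$.

### Proof of Theorem 1(a)

Replace $X$ and $Y$ by fibrant and cofibrant objects. Shifts are automorphisms of the model category. So there are actual maps $f:X\to Y^1$ and $g:Y\to X^1$ such that $gf$ and $fg$ are left homotopic to $s$.

Let $J$ be the infinite zigzag poset on the integers, with $2j\pm1<2j$. Fix a homotopy colimit functor $\mathcal M^J\to\mathcal M$, namely the colimit of a functorial cofibrant replacement. Applying it at each $r\in\mathbb R^m$ gives a functor $\mathrm{Tel}$ from $J$-diagrams of persistent objects to persistent objects. It has three properties.

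1. It preserves weak equivalences. It commutes strictly with shifts and structure maps, so it also preserves strict interleavings.
2. It sends the constant diagram at $X$ to an object weakly equivalent to $X$, because $J$ is contractible.
3. A map of diagrams induces a weak equivalence on $\mathrm{Tel}$ if it is one at each vertex $4j+1$ and on the homotopy pushout of each span $4j-2\leftarrow4j-1\to4j$.

For (3), take the homotopy left Kan extension along the map $J\to J$ that collapses each of these spans to a vertex. Its values are exactly the listed objects and homotopy pushouts.

Write $[A_0\leftarrow A_1\to A_2\leftarrow A_3\to]$ for a 4-periodic $J$-diagram, where the last arrow goes to the next copy of $A_0$. Set
$$D_X=[X\xleftarrow{s}X^{-2}\xrightarrow{f}Y^{-1}\xleftarrow{1}Y^{-1}\xrightarrow{g}],$$
$$D_Y=[X^{-1}\xleftarrow{1}X^{-1}\xrightarrow{f}Y\xleftarrow{s}Y^{-2}\xrightarrow{g}].$$
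At each vertex, the two entries are shifts of the same object, and the shifts differ by one. Since $f$ and $g$ are natural, the structure maps form a strict $(1,1)$-interleaving of $D_X$ and $D_Y$.

Next consider
$$D'=[X\xleftarrow{s}X^{-2}\xrightarrow{gf}X\xleftarrow{1}X\xrightarrow{1}],\qquad
D''=[X\xleftarrow{s}X^{-2}\xrightarrow{s}X\xleftarrow{1}X\xrightarrow{1}].$$
By (3), the map $(1,1,g,g):D_X\to D'$ induces a weak equivalence on $\mathrm{Tel}$.

Choose a homotopy $H:\mathrm{Cyl}(X^{-2})\to X$ from $gf$ to $s$. The two ends of the cylinder give weak equivalences from $D'$ and $D''$ to
$$[X\xleftarrow{s\circ\mathrm{pr}}\mathrm{Cyl}(X^{-2})\xrightarrow{H}X\xleftarrow{1}X\xrightarrow{1}].$$
Finally, structure maps give a strict $(2,0)$-interleaving between the constant diagram at $X$ and $D''$.

Hence $X$ and $\mathrm{Tel}\,D_X$ are $(2,0)$-homotopy interleaved. By symmetry, $\mathrm{Tel}\,D_Y$ and $Y$ are $(0,2)$-homotopy interleaved. By (F1), $X$ and $Y$ are homotopy interleaved with parameters $(2,0)+(1,1)+(0,2)=(3,3)$. ∎

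### Proof of Theorem 1(b)

The interleaving gives a sequence $\cdots\to X(0)\to Y(1)\to X(2)\to\cdots$ in $\mathrm{Ho}(\mathcal M)$. By (F2) it lifts to some $Z\in\mathcal M^{\mathbb Z}$. Again by (F2), $Z$ is weakly equivalent to $X$ on the even integers and to $Y$ on the odd integers.

Let $e(r)$ and $o(r)$ be the largest even and odd integers not exceeding $r$. Then $X\circ e\simeq Z\circ e$ and $Z\circ o\simeq Y\circ o$. Structure maps give

- a $(2,0)$-interleaving of $X$ and $X\circ e$;
- a $(1,1)$-interleaving of $Z\circ e$ and $Z\circ o$;
- a $(0,2)$-interleaving of $Y\circ o$ and $Y$.

Now apply (F1). ∎

## 3. Realizing dg examples by spaces

From now on $m=1$. The three notions make sense for functors $X,Y:\mathbb R\to\mathcal C$ into any ∞-category. IHC and HC mean interleavings in $h\mathrm{Fun}(\mathbb R,\mathcal C)$ and in $\mathrm{Fun}(\mathbb R,h\mathcal C)$.

For $c>0$, let $I_c$ be the poset $\mathbb R\times\{0,1\}$, with $(r,i)\le(r',j)$ when $r+c|i-j|\le r'$. A $c$-homotopy interleaving is a functor $I_c\to\mathcal C$ that restricts to $X$ and $Y$ on the two lines (compare [BL, §7]). We use two standard results.

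**(F3)** [HA, Proposition 1.3.4.25] For a combinatorial model category $\mathcal M$ and a small category $I$, the model category $\mathcal M^I$ presents the ∞-category of functors from $I$ to the ∞-category of $\mathcal M$.

**(F4)** [K, Theorem 6.3.7.1 and Proposition 6.3.7.2] Every small ∞-category is a localization of a poset. If $\mathrm{sd}\,A$ is the poset of nonempty finite chains in a poset $A$, then $\max:\mathrm{sd}\,A\to A$ is a localization.

By (F3), the definitions above agree with those of Section 1 for combinatorial model categories. They therefore also agree for topological spaces, by the Quillen equivalence with simplicial sets.

Every functor preserves each kind of interleaving. Say that $F$ *reflects interleavings* if, for each kind and each $c>0$, a $c$-interleaving of $FX,FY$ implies the existence of one of $X,Y$. Such a functor preserves all three distances. Fully faithful functors reflect interleavings, and if $F'\circ F$ reflects them, so does $F$.

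We grade complexes homologically and regard dg categories as ∞-categories by the Dold–Kan correspondence.

**Proposition 4.** Let $\mathcal B$ be a nonempty small dg category over $\mathbb Q$ whose Hom complexes lie in degrees $0,\dots,n$. For every $k\ge n+2$ there is a functor $E$ from $\mathcal B$ to connected spaces that reflects interleavings. Its values have $\pi_i=0$ for $1<i<k$ and $\pi_k\ne0$. It sends every morphism to a map inducing an isomorphism on $\pi_k$.

**Proof.**

*Step 1: diagrams on a poset.* The functor
$$\mathcal B\to\mathrm{Fun}(\mathcal B^{op},D(\mathbb Q)),\qquad b\mapsto\mathrm{Hom}(-,b),$$
reflects interleavings, since its composite with $\Omega^\infty$ is the Yoneda embedding. By (F4), choose a localization $A\to\mathcal B^{op}$ with $A$ a poset. Restriction along it is fully faithful. We obtain a functor $\mathcal B\to D(\mathrm{Vect}^A)$ that reflects interleavings.

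*Step 2: representations of a group.* Put
$$L=\bigoplus_{a\in A}\mathbb Qe_a,\qquad T=\bigoplus_{a\in A}\{\pm1\},\qquad G=L\rtimes T,$$
where $T$ acts by coordinatewise signs. The center of $G$ is trivial. Let $\chi_a:G\to\{\pm1\}$ be the $a$-th sign, and put $\chi_\sigma=\prod_{a\in\sigma}\chi_a$.

For $V\in\mathrm{Vect}^A$, set
$$\Psi V=\bigoplus_{\sigma\in\mathrm{sd}A}V(\max\sigma).$$
Define an operator $N_a$ on $\Psi V$ as follows. If $a\notin\sigma$ and $\sigma\cup\{a\}$ is a chain, it maps the summand $\sigma$ to the summand $\sigma\cup\{a\}$ by the structure map of $V$. On all other summands it is zero. The $N_a$ commute and square to zero. Let $T$ act on the summand $\sigma$ by $\chi_\sigma$, and let $qe_a$ act by $1+qN_a$. This makes $\Psi$ an exact functor to $\mathbb QG$-modules.

For a $\mathbb QG$-module $M$, set
$$(\Theta M)(\sigma)=M/\langle tv-\chi_\sigma(t)v : t\in T,\ v\in M\rangle.$$
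The elements $\nu_a=\frac12([e_a]-[-e_a])\in\mathbb QG$ commute and satisfy $t\nu_a=\chi_a(t)\nu_at$. So they induce maps $(\Theta M)(\sigma)\to(\Theta M)(\sigma\cup\{a\})$ for $a\notin\sigma$, which make $\Theta M$ a functor on $\mathrm{sd}\,A$.

The functor $\Theta$ is exact because $T$ is locally finite and the coefficients are rational. By construction $\Theta\Psi\cong\max^*$, which is fully faithful on derived ∞-categories by (F4). Composing Step 1 with $\Psi$ therefore gives a functor
$$F:\mathcal B\to D(\mathbb QG)$$
that reflects interleavings. Its values have homology in degrees $0,\dots,n$.

*Step 3: controlling automorphisms of $G$.* Choose distinct nonzero cardinals $\kappa_a$, and set
$$U=\mathbb Q[G/T]\oplus\bigoplus_{a\in A}\chi_a^{\oplus\kappa_a}.$$
We claim that if $\phi\in\mathrm{Aut}(G)$ and $\phi^*U\cong U$, then $\phi^*\Psi\cong\Psi$ as functors.

Since $G/T$ is infinite, $\mathbb Q[G/T]$ has no one-dimensional subrepresentation. Comparing multiplicities of characters gives $\chi_a\phi=\chi_a$ for all $a$. So $\phi$ preserves $L$ and induces the identity on $G/L$.

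The module $U$ has a nonzero $T$-fixed vector, and hence a nonzero $\phi(T)$-fixed vector. The latter lies in $\mathbb Q[G/T]$, because each $\chi_a$ is nontrivial on $\phi(T)$. Its support is a finite $\phi(T)$-invariant subset of the rational affine space $G/T\cong L$. The barycenter of this subset is fixed by $\phi(T)$.

After composing $\phi$ with an inner automorphism, we may therefore assume $\phi(T)\subseteq T$. Then $\phi|_T$ is the identity. The $\mathbb Q$-linear map $\phi|_L$ commutes with $T$, so $\phi(e_a)=\lambda_ae_a$ with $\lambda_a\ne0$. Multiplying the summand $\sigma$ by $\prod_{a\in\sigma}\lambda_a$ gives a natural isomorphism $\Psi\cong\phi^*\Psi$. This proves the claim.

*Step 4: spaces over $BG$.* Define $E$ by the Borel construction
$$E(b)=\big(\Omega^\infty(\Sigma^kU\oplus\Sigma^{k+1}Fb)\big)_{hG}.$$
This is a space over $BG$ with simply connected fiber, and its homotopy groups are as stated.

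Let $M$ be a rational complex with homology in degrees $\ge k$. Then $H_*(\Omega^\infty M;\mathbb Q)$ is the free graded-commutative algebra on $H_*M$. So the natural map $C_*(\Omega^\infty M;\mathbb Q)\to M$ is a homology isomorphism in degrees $0<i<2k$. Since $k+n+1<2k$, the fiber of $E(b)$ has two properties, naturally in $b$ and $G$-equivariantly:

- its rational homology in degree $k$ is $U$;
- its rational chain complex, truncated to homology degrees $k+1,\dots,k+n+1$, is $\Sigma^{k+1}Fb$.

Now suppose that $EX$ and $EY$ are $c$-interleaved as spaces, in any of the three senses. The maps $f_r$ induce conjugacy classes of endomorphisms of $\pi_1=G$. By naturality these classes do not depend on $r$, and the $g_r$ induce the inverse class. Let $\phi\in\mathrm{Aut}(G)$ represent the class of $f_r$, and compose the projection $EY\to BG$ with $B\phi^{-1}$. Every map in the interleaving now commutes with the projections up to homotopy.

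Let $Z,Z'$ be spaces over $BG$ with simply connected fibers. The component of $\mathrm{Map}(Z,BG)$ containing the projection is the classifying space of the center of $G$, so it is contractible. Hence
$$\mathrm{Map}_{/BG}(Z,Z')\to\mathrm{Map}(Z,Z')$$
is an equivalence onto the components of those maps that commute with the projections up to homotopy. It follows that the interleaving, with all its homotopies, lifts essentially uniquely to spaces over $BG$.

Take $H_k$ of the fibers. The constant persistent modules $U$ and $\phi^*U$ are then interleaved, hence isomorphic. Take truncated chains of the fibers. This gives a $c$-interleaving, of the same kind, between $FX$ and $\phi^*FY$. By Step 3, $\phi^*FY\simeq FY$. By Step 2, $X$ and $Y$ are $c$-interleaved. ∎

The next two examples are indexed by $\mathbb Z$, and we extend them to $\mathbb R$ by the floor function. For a positive integer $c$, each kind of $c$-interleaving exists over $\mathbb Z$ if and only if it exists over $\mathbb R$, by pullback and restriction.

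## 4. Separating HC from IHC

**Proposition 5.** For every integer $N\ge1$ there are persistent objects $X,Y$ in a small rational dg category, with Hom complexes in degrees $0$ and $1$, such that
$$d_{HC}(X,Y)\le N,\qquad d_{IHC}(X,Y)\ge3N-2.$$

**Proof.** Take objects $x_i,y_i$ for $i\in\mathbb Z$, and degree-zero generators
$$\tau:x_i\to x_{i+1},\quad \tau:y_i\to y_{i+1},\quad f:x_i\to y_{i+N},\quad g:y_i\to x_{i+N},$$
subject to $f\tau=\tau f$ and $g\tau=\tau g$. Freely adjoin degree-one generators $h_i:x_i\to x_{i+2N}$ and $k_i:y_i\to y_{i+2N}$ with
$$dh_i=gf-\tau^{2N},\qquad dk_i=fg-\tau^{2N}.$$
Let $\mathcal B$ be the quotient by the dg ideal spanned by all elements of degree at least two and their boundaries. The sequences $X=(x_i,\tau)$ and $Y=(y_i,\tau)$ are $N$-HC-interleaved.

Put $c=3N-2$, and suppose that they are $c$-IHC-interleaved.

The category $\mathbb Z$ is free on a graph. So the mapping space between strict sequences $X$ and $Z$ is computed by the homotopy fiber of
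$$\prod_i\mathrm{Hom}(X_i,Z_i)\longrightarrow\prod_i\mathrm{Hom}(X_i,Z_{i+1}),\qquad (u_i)\mapsto(\tau u_i-u_{i+1}\tau).\tag{1}$$

For $N\le j<3N$, the only word from $x_i$ to $y_{i+j}$ is $f\tau^{j-N}$. This applies to $j=c$ and to $j=c+1$. By (1), every morphism $X\to Y^c$ in the homotopy category is $\alpha f\tau^{c-N}$ for some $\alpha\in\mathbb Q$. Similarly, every morphism $Y\to X^c$ is $\beta g\tau^{c-N}$ for some $\beta\in\mathbb Q$.

Apply (1) to the interleaving identity on $X$. Since $\mathcal B$ vanishes in degree two, we obtain degree-one elements $w_i:x_i\to x_{i+2c}$ with
$$dw_i=\alpha\beta\,gf\tau^{2c-2N}-\tau^{2c},\qquad \tau w_i=w_{i+1}\tau.\tag{2}$$
The coefficients of a degree-zero boundary sum to zero, so $\alpha\beta=1$.

Each degree-one word contains exactly one letter $h_j$ or $k_j$. Send such a word to $z^j$, and extend linearly to a map $\nu$ with values in $\mathbb Q[z^{\pm1}]$. This map kills the boundary of every degree-two word, so it is well defined on $\mathcal B$.

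By (2), $\nu(w_i)$ is independent of $i$. It also involves only powers $z^j$ with $i\le j\le i+2c$. Hence $\nu(w_i)=0$.

Let $\ell$ be the linear functional that sends a degree-zero word to its number of letters $f$. Every degree-one word $w$ satisfies $\ell(dw)=1$. So $\ell(dw)=\nu(w)|_{z=1}$ for all degree-one elements $w$. Applying this to (2) gives $0=\ell(dw_i)=\alpha\beta=1$, a contradiction. ∎

For $N=3$ we get $d_{HC}\le3$ and $d_{HI}\ge7$. By the Yoneda embedding, this already disproves $d_{HI}\le2d_{HC}$ in the model category of dg $\mathcal B$-modules. Proposition 4 transfers the counterexample to spaces.

## 5. Separating IHC from HI

**Proposition 6.** For every integer $N\ge1$ there are persistent objects $X,Y$ in a small rational dg category, with Hom complexes in degrees $0,\dots,8N$, such that
$$d_{IHC}(X,Y)\le N,\qquad d_{HI}(X,Y)\ge3N-2.$$

The example comes from matrix factorizations in the sense of Eisenbud [E]. The obstruction will be the irreducibility of a nodal cubic.

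### 5.1 The example

Let $S=\mathbb Q[\tau,x]$, with internal degrees $\deg\tau=1$ and $\deg x=2N$. Put $y=x+\tau^{2N}$. Let $P$ and $Q$ be free $S$-modules, each with one even and one odd generator, listed in that order. Give the generators internal degrees $(N,0)$ in $P$ and $(0,N)$ in $Q$. The odd operators
$$\partial_P=\begin{pmatrix}0&x\\xy&0\end{pmatrix},\qquad \partial_Q=\begin{pmatrix}0&xy\\x&0\end{pmatrix}$$
have internal degree $3N$ and square to $x^2y$.

Let $\widehat R_{n,w}$ be the space of $S$-linear endomorphisms of $P\oplus Q$ of parity $n$ and internal degree $w-3Nn$. Call $n$ the *degree* and $w$ the *weight*. The graded commutator with $\partial_P\oplus\partial_Q$ makes $\widehat R$ a dg algebra whose differential preserves weight. Every nonzero homogeneous endomorphism has internal degree at least $-N$, so
$$\widehat R_{n,w}=0\quad\text{if }w<3Nn-N.\tag{3}$$

Let $R$ be the truncation of $\widehat R$ to degrees $0,\dots,8N$, taking cycles in degree $0$ and the quotient by boundaries in degree $8N$. It is a dg algebra in which $\tau$ is a central cycle of weight one. In degrees below $8N$ it is contained in $\widehat R$.

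Let $\mathcal M$ be the category of weight-graded right dg $R$-modules, with the projective model structure. Write $M(i)_w=M_{w+i}$. As in [KNWY, §4], define $C:\mathcal M\to\mathcal M^{\mathbb Z}$ by
$$CM=\big(\cdots\xrightarrow{\tau}M(i)\xrightarrow{\tau}M(i+1)\xrightarrow{\tau}\cdots\big).$$

Let $e_P,e_Q\in R$ be the two projections, and put $\mathbf P=e_PR$ and $\mathbf Q=e_QR$. Let $\mathcal B$ be the dg category of weight-preserving maps between the modules $\mathbf P(i)$ and $\mathbf Q(i)$, for $i\in\mathbb Z$. Our persistent objects are $X=C\mathbf P$ and $Y=C\mathbf Q$.

The maps $f=\mathrm{diag}(y,1):P\to Q$ and $g=\mathrm{diag}(1,y):Q\to P$ are cycles of degree $0$ and weight $N$. The endomorphisms
$$H_P=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad H_Q=\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
have degree $1$ and weight $2N$, and
$$dH_P=x=gf-\tau^{2N},\qquad dH_Q=x=fg-\tau^{2N}.$$
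All four maps commute with $\tau$. Hence $X$ and $Y$ are $N$-IHC-interleaved.

Put $c=3N-2$. For the rest of this section, suppose that $X$ and $Y$ are $c$-homotopy interleaved. We derive a contradiction.

### 5.2 From persistent objects back to modules

By (F3), the interleaving is represented by a strict diagram in $\mathcal M$ on the integer points of $I_c$. Take this diagram projectively cofibrant. Its restrictions $X'\simeq X$ and $Y'\simeq Y$ are then cofibrant, because each representable functor restricts to a representable functor on either line.

For $Z\in\mathcal M^{\mathbb Z}$ with structure maps $t$, define
$$\rho Z=\operatorname{coker}\Big(t-\tau:\bigoplus_iZ_i(-i-1)\to\bigoplus_iZ_i(-i)\Big).$$
The functor $\rho$ is left adjoint to $C$. Since $C$ preserves fibrations and weak equivalences, $\rho X'$ and $\rho Y'$ are cofibrant. The strict interleaving induces chain maps $f':\rho X'\to\rho Y'$ and $g':\rho Y'\to\rho X'$ of weight $c$, with both composites equal to $\tau^{2c}$.

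If $Z$ is cofibrant, its structure maps are injective. Then $t-\tau$ is injective, as one sees from the nonzero component of largest index. So $\rho Z$ is quasi-isomorphic to $\mathrm{cone}(t-\tau)$, and this cone is invariant under weak equivalences of $Z$.

For $Z=C\mathbf P$, the map $t-\tau$ is
$$\tau(z-1):\mathbf P(-1)[z^{\pm1}]\to\mathbf P[z^{\pm1}],$$
where $z$ records the index $i$. Since $\mathbb Q[z^{\pm1}]=\mathbb Q\oplus(z-1)\mathbb Q[z^{\pm1}]$, its cone is
$$K_P=\mathbf P\oplus\mathrm{cone}\big(\tau:V(-1)\to V\big),$$
where $V$ is a direct sum of copies of $\mathbf P$. Both $\rho X'$ and $K_P$ are cofibrant, so there is a chain homotopy equivalence $u_P:\rho X'\to K_P$. In the same way we obtain $u_Q:\rho Y'\to K_Q$.

We now turn these equivalences into isomorphisms by an Eilenberg swindle. For any chain homotopy equivalence $u:M\to K$, the sequence
$$0\to M\to K\oplus\mathrm{cone}(1_M)\to\mathrm{cone}(u)\to0$$
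splits as graded modules and has contractible quotient. It therefore splits as dg modules:
$$M\oplus\mathrm{cone}(u)\cong K\oplus\mathrm{cone}(1_M).$$

Let $O$ be the direct sum of countably many copies of $\Sigma^j\mathrm{cone}(u_P)\oplus\Sigma^j\mathrm{cone}(u_Q)$ for every $j\in\mathbb Z$. Then $O$ is contractible and absorbs both cones as direct summands. Cones of homotopic maps are isomorphic, so $O\cong O\oplus\Sigma O\cong\mathrm{cone}(1_O)$.

Put $M_P=\rho X'\oplus O$ and $M_Q=\rho Y'\oplus O$, and extend $f'$ and $g'$ by $\tau^c$ on $O$. Their composites are still $\tau^{2c}$. Moreover,
$$M_P\cong\mathbf P\oplus\mathrm{cone}\big(\tau:V(-1)\to V\big)\oplus\mathrm{cone}(1_{V'})\tag{4}$$
for some dg module $V'$, and similarly for $M_Q$.

### 5.3 A polynomial matrix factorization

Let $M=M_P\oplus\Sigma M_Q$. Here suspension keeps the underlying right module, shifts degrees and negates the differential. The maps $f'$ and $g'$ define an odd $R$-linear operator $\varphi$ on $M$, of weight $c$, which exchanges the two summands. It satisfies
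$$d\varphi+\varphi d=0,\qquad \varphi^2=\tau^{2c}.$$

Let $\iota$ and $p$ be the inclusion of, and the projection onto, the summand $\mathbf P\oplus\Sigma\mathbf Q$ given by (4). The cone of $\tau$ has a canonical null-homotopy of $\tau$. On the cone of an identity, take $\tau$ times the canonical contraction. Together these give an $R$-linear operator $h$ of degree one and weight one with
$$dh+hd=\tau(1-\iota p),\qquad h^2=0,\quad h\iota=0,\quad ph=0.$$

As in the homological perturbation lemma, set
$$\Phi_n=p\,\varphi\,(h\varphi)^n\,\iota\qquad(n\ge0).$$
By the Leibniz rule, $d\Phi_n+\Phi_nd$ is the sum of the $n$ terms obtained by replacing one $h$ by $\tau(\iota p-1)$. The terms coming from $-1$ contain $\varphi^2=\tau^{2c}$. For $n\ge2$ they vanish, since they then contain $ph$, $h^2$ or $h\iota$. Thus
$$d\Phi_n+\Phi_nd=\tau\sum_{i+j=n-1}\Phi_i\Phi_j-\begin{cases}\tau^{2c+1}&n=1,\\0&n\ne1.\end{cases}\tag{5}$$

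If we forget the suspension, $\Phi_n$ is left multiplication by an element of $R$ of degree $n$ and weight
$$(n+1)c+n=3Nn+3N-2-n.$$
By (3), $\Phi_n=0$ for all $n\ge4N-1$.

Consequently every nontrivial instance of (5) involves only degrees below $8N$, where $R$ is contained in $\widehat R$. We may therefore read (5) as an identity of matrices over $S$.

Explicitly, let $\Pi Q$ be $Q$ with its parity reversed. Then the $\Phi_n$ are odd endomorphisms of $P\oplus\Pi Q$. The left side of (5) becomes $\partial\Phi_n+\Phi_n\partial$, where $\partial=\partial_P\oplus(-\partial_Q)$.

Set $\tau=1$, introduce a variable $\lambda$, and put
$$\Delta=\partial-\sum_{n\ge0}\lambda^{n+1}\Phi_n.$$
The sum is finite, so $\Delta$ is an odd $4\times4$ matrix over $\mathbb Q[x,\lambda]$. By (5),
$$\Delta^2=\big(x^2(x+1)+\lambda^2\big)\cdot I.$$

Let $B$ be the $2\times2$ block of $\Delta$ that maps the odd part to the even part. Then $\det B$ divides $(x^2(x+1)+\lambda^2)^2$. The polynomial $x^2(x+1)+\lambda^2$ is irreducible, because $-x^2(x+1)$ is not a square in $\mathbb Q(x)$. Hence
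$$\det B=\gamma\,\big(x^2(x+1)+\lambda^2\big)^j$$
for some $\gamma\in\mathbb Q^\times$ and $j\in\{0,1,2\}$.

At $\lambda=0$ we have $B=\mathrm{diag}(x,-x)$. So $-x^2=\gamma\,(x^2(x+1))^j$, which is impossible by degree. This proves Proposition 6. ∎

## 6. Proof of Theorem 2

The inequalities are necessary by Theorem 1(b).

Conversely, suppose $a\le b\le c\le3a$. If $a=0$, take $X=Y$. Otherwise consider the following countable family of pairs $(X_j,Y_j)$. Realize each pair by spaces using Proposition 4, with a different integer $k_j$ for each pair.

1. Take the interval modules on $[0,\infty)$ and $[a,\infty)$, valued in the category with objects $0$ and $\mathbb Q$. All three distances equal $a$.

2. For each $N$, take the pair of Proposition 5, with the parameter rescaled by $b/(3N)$. By that proposition and Theorem 1(b),
$$d_{HC}\le b/3\le a,\qquad b\Big(1-\frac{2}{3N}\Big)\le d_{IHC}\le d_{HI}\le b.$$

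3. For each $N$, take the pair of Proposition 6, with the parameter rescaled by $c/(3N)$. By that proposition and Theorem 1(a),
$$d_{HC}\le d_{IHC}\le c/3\le a,\qquad c\Big(1-\frac{2}{3N}\Big)\le d_{HI}\le c.$$

Put $X=\coprod_jX_j$ and $Y=\coprod_jY_j$. We claim that each of the three distances satisfies
$$d(X,Y)=\sup_j d(X_j,Y_j).$$
Taking coproducts of interleavings gives the inequality $\le$.

For the reverse inequality, note that $\pi_0X$ and $\pi_0Y$ are constant. So any interleaving of $X$ and $Y$ determines a permutation $\pi$ of the indices, and restricts to interleavings of the same kind between $X_j$ and $Y_{\pi(j)}$.

Suppose that $k_j<k_{\pi(j)}$. A structure map of $X_j$ induces an isomorphism on the nonzero group $\pi_{k_j}$. But it would factor up to homotopy through a space with $\pi_{k_j}=0$, which is impossible. The case $k_j>k_{\pi(j)}$ is symmetric. Thus $\pi$ is the identity, and the claim follows.

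The three suprema are $a$, $b$ and $c$, as required.

Finally, for $m\ge2$, pull $X$ and $Y$ back along the first projection $\mathbb R^m\to\mathbb R$. Restriction to the diagonal recovers $X$ and $Y$. Both operations preserve all three kinds of interleaving for diagonal shifts, so the distances are unchanged. ∎
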